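\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dL}{\textsf{dL}}
\newcommand{\folr}{\mathrm{FOL}_{\R}}
\newcommand{\safer}{\mathrm{SAFE}_{\mathrm{R}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dbox}[2]{[#1\,\&\,#2]}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}

\title{Completeness for Robust Safety from One Darboux Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of a theorem of Platzer and Qian: differential dynamic logic is effectively complete for robust safety of polynomial differential equations over bounded time, even if the initial set touches the unsafe set. One polynomial invariant covers the whole time horizon. It describes a tube of radius $(t/2T)^k$ around an explicit approximate solution, and one Darboux inequality proves it invariant. That the tube avoids the unsafe set follows from a short induction using Weierstrass preparation and textbook semialgebraic geometry. The proof assumes no earlier completeness theorem and uses neither subanalytic geometry nor computable analysis. It also yields the extension to domain constraints.
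\end{abstract}

\section{Introduction}

A deductive safety proof for an ordinary differential equation (ODE) can be checked without trusting the method that found it. It is therefore important to know which true safety properties have such proofs. For \emph{differential dynamic logic} (\dL), Platzer and Qian \cite{PQ26} answered this question for the \emph{robust safety} formulas
\[
\safer(p,I,S,T)\ \equiv\ (I\to S)\land\bigl(\overline I\land t=0\to\dbox{x'=p(x),t'=1}{t\le T}(t>0\to S^o)\bigr).
\]
Here $p$ is a polynomial vector field with rational coefficients, $T\in\Q^+$, and $I,S$ are formulas of real arithmetic that define bounded sets. The formulas $\overline I$ and $S^o$ define the closure of $I$ and the interior of $S$. Their main theorem says that every valid formula of this form has a \dL{} proof, and that the proof can be computed.

The difficulty is at $t=0$, where $\overline I$ may meet the boundary of $S$. This freedom makes robust safety usable for loop invariants of hybrid systems. It also means that no enclosure of the flow with a fixed positive width need fit inside $S$.

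\paragraph{Comparison.}
The proof in \cite{PQ26}, the only earlier one known to us, cuts the horizon at a small time $s$. On $[0,s]$ it obtains a margin $t^k$ from \L{}ojasiewicz's inequality for subanalytic functions, and certifies that margin by Taylor bounds derived within \dL. On $[s,T]$ it invokes completeness for numerical approximations \cite{PQ25}, which in turn rests on completeness for semialgebraic invariants \cite{PT20}. A further derivation joins the two intervals. The present proof has no cut and invokes none of these three theorems. It retains the idea of a polynomial margin and proves its existence directly.

\paragraph{Tubes.}
Let $y$ record the initial state and let $P_k(y,t)$ be a polynomial approximation of the flow. The invariant is
\[
\norm{x-P_k(y,t)}^2\le (t/2T)^{2k}.
\]
Increasing $k$ has two effects. The tube becomes thinner, both near $t=0$ and on the rest of $[0,T]$, so it eventually fits inside $S^o$ at all positive times. The radius also has relative growth rate $k/t\ge k/T$, which eventually exceeds the rate at which nearby solutions separate. Thus the same exponent makes the tube both safe and invariant.

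\paragraph{Contributions.}
\begin{enumerate}
\item \textbf{Completeness for robust safety}: The main theorem of \cite{PQ26} is reproved in full, including effectiveness (Theorem~\ref{thm:main}). All derivations have the same shape, and finding one is a search over the single integer $k$. The only ODE principles they use are differential invariants, cuts, weakening and ghosts.
\item \textbf{An elementary margin bound}: The inequality of \L{}ojasiewicz type behind the theorem is proved by eliminating one variable at a time (Theorem~\ref{thm:margin}).
\item \textbf{Domain constraints}: The constrained completeness theorem of \cite{PQ26} follows by using finitely many tubes (Theorem~\ref{thm:constrained}).
\end{enumerate}

\section{Related Work}

\noindent\textbf{\emph{Proof theory of ODEs}}:
The notion of robust safety and both completeness statements are due to Platzer and Qian \cite{PQ26}. So is the insight that robust safety gives a margin polynomial in $t$. Their Appendix~C also uses deviations of order $t^{k+1}$, in a semantic comparison with differential inclusions. Invariants that bound the distance to an approximate solution appear in \cite{PQ25}, where the bound involves an auxiliary exponential variable and provability comes from \cite{PT20}. That approach has been extended to hybrid reachability \cite{AP26} and refined for linear ODEs \cite{QP26}, where Darboux inequalities bound the exponentials. The safety results in \cite{PQ25,QP26} need a positive margin at $t=0$. The Darboux rule and its derivation are due to Platzer and Tan \cite{PT18}. Converse barrier theorems \cite{Rat18} also produce a single certificate, under a stronger robustness assumption.

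\smallskip
\noindent\textbf{\emph{Enclosures of solutions}}:
Error bounds by differential inequalities are classical \cite{Wal98}. Picard iteration on polynomials underlies Taylor model integration \cite{BM98}, and Euler approximations were used for \dL{} in \cite{Pla12}. Absorbing a Lipschitz constant into a rapidly growing weight goes back to Bielecki \cite{Bie56}. His weight is exponential, whereas the one used here is a power of $t$.

\smallskip
\noindent\textbf{\emph{Analytic geometry}}:
Theorem~\ref{thm:margin} is a special case of known \L{}ojasiewicz inequalities \cite{Loj59,BM88}. Alternating Weierstrass preparation with Tarski's elimination is an established technique, used notably by Denef and van den Dries \cite{DD88}. The formulation of Lemma~\ref{lem:contact}, in which solutions to all orders yield an exact solution, is modeled on Greenberg's theorem \cite{Gre66}; see \cite{Tei12} for this analogy. The induction is short here because the clock is a distinguished variable that is never eliminated.

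\section{Preliminaries}

\subsection{Differential Dynamic Logic}

Terms are polynomials with rational coefficients, and $\folr$ is first-order real arithmetic over these terms. A formula of $\folr$ is identified with the set it defines. The formula $\dbox{x'=f(x)}{G}A$ holds in a state if every solution from that state that stays in $G$ throughout ends in a state satisfying $A$. Validity is written $\models$, and provability in the sound calculus of \cite[Appendix~A]{PQ26} is written $\vdash$. Appendix~\ref{app} lists the rules used here.

For a term $B$, let $\dot B$ be its Lie derivative along the ODE. The following \emph{Darboux rule} is derivable for every polynomial cofactor $g$ \cite[Lemma~2]{PT18}. Its short derivation is recalled in Appendix~\ref{app}.
\[
\text{dbx}\quad\frac{G\vdash\dot B\ge gB}{B\ge0\vdash\dbox{x'=f(x)}{G}\,B\ge0}
\]

\subsection{Flows}

Let $\phi(y,t)$ be the value at time $t$ of the maximal solution of $x'=p(x)$, $x(0)=y$. The following facts are standard \cite[Chapters~1 and~2]{CL55}. The map $\phi$ is continuous on an open domain and real analytic near each point $(a,0)$. A solution that is bounded on a finite interval $[0,\sigma)$ extends beyond $\sigma$.

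\subsection{Semialgebraic Sets and Analytic Functions}

Three textbook theorems are used. The first two are also used in \cite{PQ26}.

\begin{theorem}[Tarski--Seidenberg \cite{Tar51,BCR98}]\label{thm:tarski}
Validity in $\folr$ is decidable. Coordinate projections of semialgebraic sets are semialgebraic.
\end{theorem}

\begin{theorem}[Finiteness {\cite[Theorem~2.7.2]{BCR98}}]\label{thm:finite}
Every closed semialgebraic set is a finite union of sets $\{q_1\ge0,\dots,q_l\ge0\}$ with real polynomials $q_i$.
\end{theorem}

\begin{theorem}[Weierstrass Preparation {\cite[Section~6.1]{KP02}}]\label{thm:prep}
Let $f(u,z)$ be real analytic near the origin of $\R^l\times\R$, and suppose the power series $f(0,z)$ is nonzero. Then $f=\gamma W$ near the origin, where $\gamma$ is analytic and positive, and $W$ is a polynomial in $z$ whose coefficients are analytic in $u$.
\end{theorem}

In the usual statement $W$ is monic and $\gamma(0)\ne0$. Here the sign of $\gamma$ has been moved into $W$.

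\section{Unconstrained Safety}

\begin{definition}[Conventions]
Fix $p\in\Q[x]^n$ of degree at most $d$, where $d\ge1$, and abbreviate $\alpha\equiv(x'=p(x),t'=1)$. Norms are Euclidean. Given a horizon $T\in\Q^+$, put
\[
r_k(t)=(t/2T)^k,\qquad\text{so that}\quad 0\le 2r_{k+1}\le r_k\le1\ \text{ on }[0,T].
\]
\end{definition}

\begin{definition}[Safe Triple]
Let $K(x)\in\folr$ be compact, $U(x,t)\in\folr$ open, and $T\in\Q^+$. The triple $(K,U,T)$ is \emph{safe} if $\phi$ is defined on $K\times[0,T]$ and $U(\phi(y,t),t)$ holds for all $(y,t)\in K\times(0,T]$.
\end{definition}

The main theorem concerns the triple $(\overline I,S^o,T)$. Dependence of $U$ on $t$ is needed only in Section~\ref{sec:constrained}.

\subsection{Polynomial Margins}

\begin{theorem}[Polynomial Margin]\label{thm:margin}
If $(K,U,T)$ is safe, then there is $N\in\N$ such that for all $(y,t)\in K\times(0,T]$ and $x\in\R^n$,
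\[
\norm{x-\phi(y,t)}\le r_N(t)\ \Longrightarrow\ U(x,t).
\]
\end{theorem}

The reason is that an analytic map cannot approach a closed semialgebraic set faster than every power of $t$ without meeting it at a positive time. To state this, fix positive numbers $t_j\to0$ and call a sequence $\eps_j\ge0$ \emph{negligible} if $\eps_j=O(t_j^N)$ for every $N$. Negligibility is preserved by multiplying by a constant, dividing by a fixed power of $t_j$, and passing to subsequences.

\begin{lemma}[Contact]\label{lem:contact}
Let $n\ge0$, let $\Omega$ be an open neighborhood of $(a,0)$ in $\R^n\times\R$, let $\Psi:\Omega\to\R^m$ be analytic, and let $F\subseteq\R^m$ be closed and semialgebraic. Suppose that $(y_j,t_j)\to(a,0)$ with $t_j>0$, and that $\dist(\Psi(y_j,t_j),F)$ is negligible. Then $\Psi(y,t)\in F$ for some $(y,t)\in\Omega$ with $t>0$.
\end{lemma}

\begin{proof}
The proof is by induction on $n$, for all $m,\Omega,\Psi,F$ at once. Assume $a=0$. We are free to shrink $\Omega$ and to pass to subsequences. By Theorem~\ref{thm:finite} we may therefore assume $F=\{q_1\ge0,\dots,q_l\ge0\}$. Put $f_i=q_i\circ\Psi$. Polynomials are Lipschitz on bounded sets, so there is a negligible sequence $\eps_j$ with
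\begin{equation}\label{eq:almost}
f_i(y_j,t_j)\ge-\eps_j\qquad\text{for all }i,j.
\end{equation}
We must find a point of $\Omega$ with $t>0$ at which every $f_i$ is nonnegative.

Discard each $f_i$ whose power series at the origin is zero. Divide each remaining $f_i$ by the largest power of $t$ that divides its power series. This preserves signs for $t>0$, and it preserves \eqref{eq:almost} with another negligible sequence. Now every power series $f_i(y,0)$ is nonzero.

If $n=0$, this says $f_i(0)\ne0$. Taking the limit in \eqref{eq:almost} gives $f_i(0)>0$, so every small $t>0$ will do.

Let $n\ge1$. Choose a nonzero vector in $\R^n$ at which the lowest-degree homogeneous part of each $f_i(y,0)$ is nonzero. Change the coordinates $y$ linearly to $(u,z)\in\R^{n-1}\times\R$ so that this vector spans the $z$-axis, and write $y_j=(u_j,z_j)$. Each series $f_i(0,z,0)$ is then nonzero. By Theorem~\ref{thm:prep}, there are $\delta>0$ and an open neighborhood $\Omega'$ of the origin in $\R^{n-1}\times\R$ such that, for $(u,t)\in\Omega'$ and $|z|\le\delta$, the point $(u,z,t)$ lies in $\Omega$ and
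\[
f_i(u,z,t)=\gamma_i(u,z,t)\sum_{\nu=0}^{d_i}c_{i\nu}(u,t)\,z^\nu
\]
with $\gamma_i>0$ and $c_{i\nu}$ analytic. Let $c=(c_{i\nu})$, and consider the set of coefficient arrays
\[
F'=\Bigl\{(b_{i\nu})\ \Bigm|\ \exists z\in[-\delta,\delta]\ \ \bigwedge_i\ \sum_{\nu=0}^{d_i}b_{i\nu}z^\nu\ge0\Bigr\}.
\]
It is semialgebraic by Theorem~\ref{thm:tarski}, and closed because $[-\delta,\delta]$ is compact.

For large $j$, add $\eps_j/\gamma_i(y_j,t_j)$ to each constant coefficient $c_{i0}(u_j,t_j)$. By \eqref{eq:almost} this moves $c(u_j,t_j)$ into $F'$, with witness $z_j$. Since $\gamma_i(y_j,t_j)\to\gamma_i(0)>0$, the distance $\dist(c(u_j,t_j),F')$ is negligible. The induction hypothesis, applied to $c$ and $F'$, gives $(u,t)\in\Omega'$ with $t>0$ and $c(u,t)\in F'$. If $z$ witnesses this membership, then $(u,z,t)$ is the required point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:margin}]
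Put $\Psi(y,t)=(y,\phi(y,t),t)$ and $F=\{(y,x,t)\mid K(y)\land\lnot U(x,t)\}$. The set $F$ is closed and semialgebraic, and safety says that $\Psi$ avoids $F$ for $0<t\le T$.

If the theorem fails, then for every $j$ there is $(y_j,t_j)\in K\times(0,T]$ with
\[
\dist(\Psi(y_j,t_j),F)\le r_j(t_j)\le2^{-j}.
\]
A subsequence converges to some $(a,\tau)\in K\times[0,T]$. Then $\Psi(a,\tau)\in F$, which forces $\tau=0$. Along this subsequence the distances are negligible, because $r_j(t_j)\le(t_j/2T)^N$ for $j\ge N$. Apply Lemma~\ref{lem:contact} on a neighborhood of $(a,0)$ on which $\phi$ is analytic and $t<T$. It gives a point with $0<t<T$ that $\Psi$ maps into $F$, a contradiction.
\end{proof}

\subsection{Invariant Tubes}

The center of the tube is built in two stages. Euler's method brings a polynomial uniformly close to the flow. Picard iteration then gains one power of $t$ at each step.

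\begin{definition}[Tube]\label{def:tube}
For $k\ge1$, let $E_k(y,t)=z_k$, where $z_0=y$ and $z_{j+1}=z_j+\frac tk\,p(z_j)$. Let $\Pi$ be the Picard operator, $(\Pi P)(y,t)=y+\int_0^tp(P(y,s))\,ds$, and put $P_k=\Pi^{k+1}E_k$. With the abbreviations
\[
w=r_k(t)^2,\qquad v=\norm{x-P_k(y,t)}^2,\qquad\lambda=k/2T,
\]
define
\[
B_k=w-v,\qquad g_k=\lambda\Bigl(1+\sum_{i=0}^{d-1}w^iv^{d-1-i}\Bigr).
\]
\end{definition}

The polynomials $B_k,g_k\in\Q[y,x,t]$ are computable from $p,T,k$. Since $P_k(y,0)=y$, the polynomial $B_k$ vanishes when $x=y$ and $t=0$.

\begin{lemma}[Approximation]\label{lem:approx}
Let $K$ be compact and let $\phi$ be defined on $D=K\times[0,T]$. For all large $k$,
\[
\norm{P_k-\phi}\le r_k\quad\text{and}\quad\norm{\partial_tP_k-p(P_k)}\le r_k\qquad\text{on }D.
\]
\end{lemma}

\begin{proof}
Let $Z$ be a closed ball containing all points within distance $1$ of $\phi(D)$. Let $L\ge1$ be both a bound for $\norm p$ and a Lipschitz constant for $p$ on $Z$. Take $k\ge LTe^{2LT}$, fix $(y,t)\in D$, and put $h=t/k$.

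The Euler errors $a_j=\norm{z_j-\phi(y,jh)}$ satisfy $a_0=0$, and $a_{j+1}\le(1+Lh)a_j+L^2h^2$ whenever $j<k$ and $a_j\le1$. Induction on $j\le k$ gives
\[
a_j+Lh\le(1+Lh)^jLh\le e^{LT}LT/k\le e^{-LT}.
\]
Hence $\norm{E_k-\phi}\le e^{-LT}$ on $D$. Since $\Pi\phi=\phi$, a second induction gives
\[
\norm{\Pi^jE_k-\phi}\le e^{-LT}\frac{(Lt)^j}{j!}\le1\qquad\text{for all }j\ge0,
\]
where the bound $1$ keeps each iterate in $Z$. Now $(Lt)^j/j!=r_j(t)\,(2LT)^j/j!$ and $(2LT)^j/j!\to0$. So for large $k$, both $\Pi^kE_k$ and $P_k$ are within $r_k/(2L)$ of $\phi$ on $D$. This proves the first claim. The second follows from $\partial_tP_k=p(\Pi^kE_k)$ and the Lipschitz bound.
\end{proof}

The next inequality holds for \emph{all} $x\in\R^n$, so the formal proof needs no prior bound on the solution.

\begin{lemma}[Darboux Inequality]\label{lem:darboux}
Under the hypotheses of Lemma~\ref{lem:approx}, for all large $k$ the Lie derivative along $\alpha$ satisfies $\dot B_k\ge g_kB_k$ for all $(y,t)\in D$ and $x\in\R^n$.
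\end{lemma}

\begin{proof}
Put $\xi=x-P_k$. By Lemma~\ref{lem:approx} and $2\norm\xi r_k\le v+w$,
\[
\dot v=2\langle\xi,\,p(x)-\partial_tP_k\rangle\le2\langle\xi,\,p(P_k+\xi)-p(P_k)\rangle+v+w.
\]
Expand the last inner product as a polynomial in $\xi$. Its monomials have degrees between $2$ and $d+1\le2d$, so each has absolute value at most $v+v^d$. Its coefficients are fixed polynomials evaluated at $P_k$, which stays within distance $1$ of the compact set $\phi(D)$. Hence
\[
\dot v\le C(v+v^d)+w
\]
with $C$ independent of $k$. Take $k$ so large that $\lambda\ge\max(C,1)$. As $0\le w\le1$,
\[
\dot w=2\lambda\,r_{2k-1}\ge4\lambda w\ge\lambda(w+w^d)+w.
\]
Subtracting gives $\dot B_k\ge\lambda(w-v+w^d-v^d)=g_kB_k$.
\end{proof}

\subsection{Completeness}

\begin{proposition}[Provability of Safe Triples]\label{prop:triple}
Let $(K,U,T)$ be safe, and let $G(x,t)\in\folr$ imply $t\le T$. Then one can compute a derivation of
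\[
K(x),\,t=0\ \vdash\ \dbox{\alpha}{G}(t>0\to U(x,t)).
\]
\end{proposition}

\begin{proof}
With fresh variables $y$, consider the two $\folr$ formulas
\begin{align}
K(y)\land0\le t\le T&\ \to\ \dot B_k\ge g_kB_k,\label{eq:inv}\\
K(y)\land0<t\le T\land B_k\ge0&\ \to\ U(x,t).\label{eq:safe}
\end{align}
Both are valid for all large $k$. For \eqref{eq:inv} this is Lemma~\ref{lem:darboux}. For \eqref{eq:safe}, take $N$ from Theorem~\ref{thm:margin} and let $k>N$ be large enough for Lemma~\ref{lem:approx}. The antecedent then gives
\[
\norm{x-\phi(y,t)}\le\norm{x-P_k}+\norm{P_k-\phi}\le2r_k(t)\le r_N(t),
\]
so $U(x,t)$ holds. By Theorem~\ref{thm:tarski}, testing $k=1,2,\dots$ finds a $k$ for which both formulas are valid, and rule $\R$ proves them. For this $k$ the derivation is as follows.
\begin{enumerate}
\item Cut in $\exists y\,(y=x)$ and eliminate the quantifier. The antecedent now implies $K(y)$, $t\ge0$ and $B_k\ge0$.
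\item Add $K(y)$ and $t\ge0$ to the domain constraint by dC. The first is justified by V, since $\alpha$ does not change $y$, and the second by dI.
\item Add $B_k\ge0$ by dC. It is justified by dbx, whose premise follows from \eqref{eq:inv}.
\item Close the proof by dW and \eqref{eq:safe}.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}[Unconstrained Completeness {\cite[Theorem~4.16]{PQ26}}]\label{thm:main}
For all $p\in\Q[x]^n$, bounded $I(x),S(x)\in\folr$ and $T\in\Q^+$,
\[
\models\safer(p,I,S,T)\iff\ \vdash\safer(p,I,S,T).
\]
If the formula is valid, a proof can be computed from $(p,I,S,T)$.
\end{theorem}

\begin{proof}
Provability implies validity by soundness. Suppose the formula is valid. Rule $\R$ proves the conjunct $I\to S$. By the other conjunct, a solution starting in the compact set $\overline I$ lies in $S^o$ at every time in $(0,T]$ at which it exists. Since $S$ is bounded, the solution exists on all of $[0,T]$. Thus $(\overline I,S^o,T)$ is safe, and Proposition~\ref{prop:triple} with $G\equiv t\le T$ computes a proof of that conjunct.
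\end{proof}

\section{Constrained Safety}\label{sec:constrained}

For a domain constraint $Q(x)\in\folr$, which may be unbounded, robust safety is defined in \cite{PQ26} by
\begin{align*}
\safer(p,I,S,Q,T)\equiv{}&(I\land Q\to S)\\
{}\land{}&\exists s{>}0\,\forall x\,\bigl(\overline I\land t=0\to\dbox{\alpha}{t\le s}(t>0\to Q^o)\bigr)\\
{}\land{}&\bigl(\overline I\land t=0\to\dbox{\alpha}{t\le T\land\overline Q}(t>0\to S^o)\bigr).
\end{align*}

\begin{theorem}[Constrained Completeness {\cite[Theorem~5.8]{PQ26}}]\label{thm:constrained}
For $p,I,S,T$ as in Theorem~\ref{thm:main} and every $Q(x)\in\folr$, the formula $\safer(p,I,S,Q,T)$ is valid if and only if it is provable.
\end{theorem}

A solution may now blow up after it has left $\overline Q$. As in \cite{PQ26}, this is handled by a finite cover of the initial set and the rule Enc. Each piece of the cover receives one tube, which ends at time $T$ or outside $\overline Q$.

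\begin{proof}
By soundness it is enough to prove the formula assuming that it is valid. Rule $\R$ proves the first conjunct. Let $K=\overline I$. Decrease a witness $s$ for the second conjunct so that $s$ is rational, $s\le T$, and $\phi$ is defined on $K\times[0,s]$. Then $(K,Q^o,s)$ is safe, so Proposition~\ref{prop:triple} and the quantifier rules prove the second conjunct. By continuity $\phi(K\times[0,s])\subseteq\overline Q$, so validity of the third conjunct gives
\begin{equation}\label{eq:early}
\phi(K\times(0,s])\subseteq S^o.
\end{equation}

Call a rational $\tau\in[s,T]$ a \emph{deadline} for $y$ if $\phi(y,\cdot)$ exists on $[0,\tau]$ and lies in $S^o$ on $[s,\tau]$, and either $\tau=T$ or $\phi(y,\tau)\notin\overline Q$. For fixed $\tau$ this is an open condition on $y$.

Every $y\in K$ has a deadline. Let $\sigma\in[s,T]$ be the supremum of the times in $[0,T]$ up to which the solution exists and stays in $\overline Q$. On $(0,\sigma)$ the solution lies in the bounded set $S^o$, so it extends beyond $\sigma$. At time $\sigma$ it is still in the closed set $\overline Q$, and hence in $S^o$. If $\sigma=T$, take $\tau=T$. Otherwise the solution remains in $S^o$ a little longer, and it is outside $\overline Q$ at times arbitrarily soon after $\sigma$. Such times form an open set, so one of them is a deadline.

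By compactness, $K$ is a finite union of sets $K_i$, each the intersection of $K$ with a closed rational box, whose points share a deadline $\tau_i$. Put $G\equiv t\le T\land\overline Q$. After a case split it remains to derive
\begin{equation}\label{eq:goal}
K_i,\,t=0\ \vdash\ \dbox{\alpha}{G}(t>0\to S^o).
\end{equation}
If $\tau_i=T$, then $(K_i,S^o,T)$ is safe by \eqref{eq:early}, and Proposition~\ref{prop:triple} applies. If $\tau_i<T$, then $(K_i,U_i,\tau_i)$ is safe for the open set $U_i\equiv S^o\land(t<\tau_i\lor\lnot\overline Q)$. The proposition derives
\[
K_i,\,t=0\ \vdash\ \dbox{\alpha}{G\land t\le\tau_i}(t>0\to U_i).
\]
This domain constraint implies $\overline Q$. So dC and dW derive the same sequent with either of the postconditions $t<\tau_i$ and $t>0\to S^o$. From the first, Enc yields $\dbox{\alpha}{G}\,t<\tau_i$. A differential cut with $t\le\tau_i$ therefore reduces \eqref{eq:goal} to the second.
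\end{proof}

\section{Conclusion}

Every valid unconstrained robust safety formula is proved by one member of an explicit sequence of polynomial invariants. The sequence depends only on the ODE and the horizon; the initial and safe sets determine how far along it one must go. The approximate decidability results of \cite{PQ26} are not reproved here, but the completeness theorems they rely on can be supplied by the proofs above. No efficiency gain is claimed, since the degree of $P_k$ can grow exponentially in $k$ and the argument gives no bound on $k$. Any centers that start at $y$ and satisfy Lemma~\ref{lem:approx} would serve equally well, which leaves room for smaller certificates.

\appendix
\section{\dL{} Axiomatization}\label{app}

The derivations use first-order sequent rules, the rule $\R$ that closes valid sequents of real arithmetic, and the axiom V, which states $A\to\dbox{\beta}{G}A$ when the ODE $\beta$ changes no free variable of $A$. They also use the standard rule forms of four ODE axioms \cite[Theorem~1]{PT18}:
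\begin{gather*}
\text{dI}\ \ \frac{\Gamma,G\vdash B\sim0\qquad G\vdash\dot B\sim0}{\Gamma\vdash\dbox{\beta}{G}\,B\sim0}
\qquad\qquad
\text{dW}\ \ \frac{G\vdash A}{\Gamma\vdash\dbox{\beta}{G}A}\\[1.5ex]
\text{dC}\ \ \frac{\Gamma\vdash\dbox{\beta}{G}C\qquad\Gamma\vdash\dbox{\beta}{G\land C}A}{\Gamma\vdash\dbox{\beta}{G}A}
\qquad
\text{dG}\ \ \frac{\Gamma\vdash\exists u\,\dbox{\beta,u'=au+b}{G}A}{\Gamma\vdash\dbox{\beta}{G}A}
\end{gather*}
In dI, the relation $\sim$ is $=$ or $\ge$. In dG, the variable $u$ is fresh and does not occur in the terms $a,b$.

Rule dbx is derived as in \cite{PT18}. Use dG twice to add $u'=-gu$ and $z'=\frac g2z$, with initial values $u=z=1$. The Lie derivative of $uz^2$ is zero, so dI and dC add $uz^2=1$ to the domain constraint, which then implies $u>0$. The Lie derivative of $uB$ is $u(\dot B-gB)$, which is nonnegative on this domain by the premise of dbx. So dI and dC add $uB\ge0$, and dW concludes $B\ge0$.

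Section~\ref{sec:constrained} alone uses one more rule. It is among the derived rules that \cite[Appendix~A]{PQ26} collects from earlier work.
\[
\text{Enc}\ \ \frac{\Gamma\vdash B\ge0\qquad\Gamma\vdash\dbox{\beta}{G\land B\ge0}\,B>0}{\Gamma\vdash\dbox{\beta}{G}\,B>0}
\]

\end{document}
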